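\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\hA}{\hat{\mathsf A}}
\newcommand{\hE}{\hat{\mathsf E}}
\newcommand{\hQ}{\hat Q}
\newcommand{\tD}{\widetilde{\mathrm D}}
\newcommand{\vc}[1]{\llbracket #1\rrbracket}
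\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vd}{vd}

\begin{document}
\title[Wall-crossing and duality in every rank]{Wall-crossing and duality in every rank\\ for virtual cycles of 3-term complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dominguez and Gholampour attach a sequence of virtual cycles to a 3-term complex and an integer $r\ge1$. For $r=1$, under hypotheses on the complex, they prove a wall-crossing formula and a duality formula. We prove a wall-crossing formula for every complex and every $r$, with explicit correction terms and arbitrary tautological insertions. We extend duality to higher $r$, in a range that we show is optimal. For $r=1$ we find a single class that measures the failure of both formulas for all the refined cycles. On nested Hilbert schemes of a surface $S$ this class vanishes when $\beta(\beta-K_S)\ge0$. We deduce wall-crossing, duality and deformation invariance for all the refined cycles in that range, and we evaluate the refined cycles of elliptic surfaces over arbitrary curves.
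\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be an irreducible complex quasi-projective variety and let
$$\sE=\{E_0\xrightarrow{\sigma_0}E_1\xrightarrow{\sigma_1}E_2\}$$
be a complex of vector bundles of rank $\se$ in degrees $[0,2]$. Put $\hE:=\sE^\vee[-2]$, and let $\sh^i$ be the generic rank of the cohomology sheaf $\mathfrak h^i(\sE)$. The $r$-dimensional subspaces of the spaces $H^0(\sE|_x)$ form a scheme $\tD_r(\sE)$ over $X$. If $E_2=0$, this scheme has a virtual cycle, which Gholampour and Thomas \cite{GT1,GT2} used to study nested Hilbert schemes. For general $\sE$, Dominguez and Gholampour \cite{DG} construct, by blowing up $X$, a sequence of cycles $\vc{\sE,r}^{\mathrm{1st}}_k$, $k\ge0$, on $\tD_r(\sE)$.

Two theorems of \cite{DG} relate the cycles of $\sE$ to those of $\hE$, and both are for $r=1$. The wall-crossing formula \cite[Theorem 1.3]{DG} assumes that the degeneracy loci of $\sE$ and $\hE$ are disjoint. The duality formula \cite[Theorem 1.4]{DG} assumes the existence of two auxiliary maps in the derived category, and concerns one value of $k$. In this paper we determine what happens for all $r$ and without these hypotheses.

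The main tool is a partial fraction expansion in $r$ variables. It expresses both the Thom-Porteous class of $\sE$ and the refined cycles in terms of cycles on the fibre products
$$W_{a,b}:=\tD_a(\sE)\times_X\tD_b(\hE).$$
Wall-crossing follows directly. Duality in higher rank also needs a vanishing result on $W_{r,r}$, which we derive from the hard Lefschetz theorem.

\subsection{Wall-crossing and duality}
We index the cycles of \cite{DG} so that equal indices for $\sE$ and $\hE$ give equal dimensions:
$$\vc{\sE,r}^{(m)}:=\vc{\sE,r}^{\mathrm{1st}}_{m-r\sh^2}\in A_{\dim X-r(r-\se)-m}\big(\tD_r(\sE)\big),\qquad m\ge0.$$
This is zero if $m<r\sh^2$. Let $Q$ and $\hQ$ be the duals of the universal subbundles on $\tD_a(\sE)$ and $\tD_b(\hE)$, and let $p,\hat p$ be the projections to $X$. For a symmetric polynomial $f\in\Z[y_1,\dots,y_r]$, write $f(Q)$ for its value on the Chern roots of $Q$. Let $\Phi^r_\sE(f)$ be additive in $f$ and given on Schur polynomials by
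$$\Phi^r_\sE(\mathfrak s_\lambda)=\det\big(c_{\lambda_i+r-\se+j-i}(-\sE)\big)_{1\le i,j\le r}.$$
Thus $\Delta^r(\sE):=\Phi^r_\sE(1)$ is the Thom-Porteous determinant.

Let $V$ be the universal subbundle on the Grassmann bundle $\Gr(r,Q^*\oplus\hQ)$ over $W_{a,b}$. Definition \ref{def:mixed} gives a closed formula for a \emph{mixed cycle} $\vc{\sE,r}^{a,b}$ on this bundle. The projections to $X$ from this bundle and from $W_{a,b}$ are denoted by $\rho$. The following result is proven in Section \ref{sec:wall}.

\begin{theorem}[Wall-Crossing]\label{thm:wall}
For every $\sE$, every $r\ge1$ and every $f$, we have in $A_*(X)$
\begin{multline*}
p_*\big(f(Q)\cap\vc{\sE,r}^{(0)}\big)+(-1)^{r(r-\se)}\,\hat p_*\big(f(\hQ^*)\cap\vc{\hE,r}^{(0)}\big)\\
=\Phi^r_\sE(f)\cap[X]-\sum_{\substack{1\le a,b\le r\\ a+b\ge r}}\rho_*\big(f(V^*)\cap\vc{\sE,r}^{a,b}\big).
\end{multline*}
\end{theorem}

Put $W:=W_{1,1}$. The case $r=1$, $f=1$, $W=\emptyset$ is \cite[Theorem 1.3]{DG}.

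Let $\xi:=c_1(Q\otimes\hQ)$ on $W$. We say that $\sE$ has \emph{level at most $\ell$} if $\xi^\ell$ acts as zero on $A_*(Z)_\Q$ for every $Z\to W$. This holds, even integrally, if $Q\otimes\hQ$ is generated by $\ell$ sections. It also holds whenever $\ell>\dim W$, because $\xi$ is a difference of very ample classes. So every complex has a finite level. If $\ell=0$ or $r\ge\ell+2$, the sum in Theorem \ref{thm:wall} vanishes (cf.\ Lemma \ref{lem:vanish}(1)). In Section \ref{sec:dual} we prove the following.

\begin{theorem}[Duality]\label{thm:dual}
Suppose $\sE$ has level at most $\ell$, and let $m_r:=r(\ell+1-r)$.
\begin{enumerate}
\item $\vc{\sE,r}^{(m)}=0$ in $A_*(\tD_r(\sE))_\Q$ for all $m>\max(0,m_r)$.
\item If $2r-1\le\ell$, then for every $f$ we have in $A_*(X)_\Q$
$$p_*\big(f(Q)\cap\vc{\sE,r}^{(m_r)}\big)=(-1)^{r\se}\,\hat p_*\big(f(\hQ^*)\cap\vc{\hE,r}^{(m_r)}\big).$$
\end{enumerate}
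If $r=1$ and $\xi^\ell$ vanishes integrally, both statements hold integrally.
\end{theorem}

The first of the two maps assumed in \cite[Theorem 1.4]{DG} gives a surjection $\cO^{\oplus\ell}\to p^*\mathfrak h^2(\sE)\otimes Q$, and hence $\ell$ sections generating $Q\otimes\hQ$. That theorem therefore follows from the case $r=1$, $f=1$, and its second map is not needed.

Theorem \ref{thm:dual}(2) is optimal in three respects. It is false for $r\le\ell\le2r-2$. It is false if $m_r$ is replaced by any $m$ with $r\le m<m_r$. It is false with integer coefficients for $r=2$. The examples are in Section \ref{sec:examples}.

For $r=1$, one class accounts for the failure at all values of $m$.

\begin{theorem}[Rank one]\label{thm:one}
For every $\sE$ there is a class $\Gamma\in A_{\dim X+\se-1}(W)$, given by \eqref{eq:Gamma}, such that for all $m\ge0$
$$p_*\vc{\sE,1}^{(m)}-(-1)^\se\,\hat p_*\vc{\hE,1}^{(m)}=\delta_{m,0}\,c_{1-\se}(-\sE)\cap[X]-\rho_*\big((-\xi)^m\cap\Gamma\big).$$
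The class $\Gamma$ vanishes if $\sh^1=0$ or if $\dim W<\dim X+\se-1$.
\end{theorem}

The cycles of \cite{DG} are not deformation invariant in general \cite[Section 3.3]{DG}. In Theorem \ref{thm:def} we show that those in Theorem \ref{thm:dual}(2) are, and that all the rank one cycles are when $\dim W<\dim X+\se-1$.

\subsection{Nested Hilbert schemes}
Let $S$ be a nonsingular complex projective surface of geometric genus $p_g$, and let $\beta\in H^2(S,\Z)$ be of type $(1,1)$. Put $\hat\beta:=K_S-\beta$ and $\vd_\beta:=\beta(\beta-K_S)/2$. Take
\begin{equation}\label{eq:Ehilb}
X=S^{[n_1]}\times S^{[n_2]}\times\Pic_\beta(S),\qquad \sE=R\mathcal Hom_{\mathrm{pr}}(\cI_1,\cI_2\otimes\cP_\beta),
\end{equation}
where the $\cI_i$ are the universal ideals, $\cP_\beta$ is a Poincar\'e bundle and $\mathrm{pr}\colon S\times X\to X$ is the projection. Then $\se=\chi(\cO_S)+\vd_\beta-n_1-n_2$. By \cite{GT2} and Serre duality, $\tD_1(\sE)$ and $\tD_1(\hE)$ are the nested Hilbert schemes $S^{[n_1,n_2]}_\beta$ and $S^{[n_2,n_1]}_{\hat\beta}$. Write $\vc{S_\beta^{[n_1,n_2]}}^{(m)}:=\vc{\sE,1}^{(m)}$. By \cite[Theorem 1.5]{DG}, for $m=p_g$ this is the virtual cycle of \cite{GSY,GT2}, and for $m=0$ it is the reduced cycle whenever that is defined.

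\begin{theorem}\label{thm:hilb}
The complex \eqref{eq:Ehilb} has level at most $p_g$, so Theorem \ref{thm:dual} applies with $\ell=p_g$. If $\vd_\beta\ge0$, then for all $n_1,n_2,m\ge0$ we have in $A_*(X)$
\begin{equation}\label{eq:hilb}
p_*\vc{S_\beta^{[n_1,n_2]}}^{(m)}-(-1)^\se\,\hat p_*\vc{S_{\hat\beta}^{[n_2,n_1]}}^{(m)}=\delta_{m,0}\,c_{1-\se}(-\sE)\cap[X],
\end{equation}
and all these cycles are deformation invariant in the sense of Section \ref{sec:hilb}. Formula \eqref{eq:hilb} can fail when $\vd_\beta=-1$, both for $m=0$ and for $m>0$.
\end{theorem}

Formula \eqref{eq:hilb} was known for $m=p_g$, and for $m=0$ when the reduced cycles exist; see \cite[Theorem 1.6]{DG}, and \cite{DKO,GT2} for earlier homological versions. The intermediate values of $m$ were treated in \cite[Section 6.3]{DG} for divisors on elliptic surfaces, in part over general curves.

For $n_1=n_2=0$ the scheme $W$ parametrizes decompositions of canonical divisors. The idea that Seiberg-Witten invariants localize to such decompositions is due to Witten \cite{Wi}. It was developed by D\"urr, Kabanov and Okonek \cite[Section 6]{DKO}, who consider this fibre product, and by Chang and Kiem \cite{CK} through cosection localization \cite{KL}. Our use of $W_{a,b}$ is an extension of this idea.

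\subsection{Elliptic surfaces}
Let $\varphi\colon S\to C$ be a relatively minimal elliptic surface with $h^1(\cO_S)=g(C)$, and with multiple fibres $F_i$ of multiplicities $\mu_i$. Let $\beta$ be the class of $\varphi^*D+\sum a_iF_i$, where $\deg D=d\ge0$ and $0\le a_i<\mu_i$. Then $S_\beta:=S_\beta^{[0,0]}$ is the symmetric product $C_d$. Let $\theta$ be the pullback of the theta class to $C_d$, and let $x$ be the class of $C_{d-1}\subset C_d$.

\begin{theorem}\label{thm:ell}
For every curve $C$ and all $d,m\ge0$, with $N:=m+d-p_g$,
$$\vc{S_\beta}^{(m)}=(-1)^N\sum_{i=0}^N\binom{m-1}{N-i}\frac{\theta^ix^{N-i}}{i!}\qquad\text{in }H^{2N}(C_d,\Q).$$
\end{theorem}

A formula in the Chow group is given in \eqref{eq:ell}. In the range $p_g<d\le p_g+g(C)-1$, \cite[Theorem 1.8]{DG} requires $C$ to be general and determines a pushforward of this class.

\subsection{Glossary of notation}
\begin{itemize}
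\item $\Gr(r,F)$: the Grassmann bundle of $r$-dimensional subspaces of $F$.
\item $s(F)=1/c(F)$: the total Segre class.
\item $\pi,\hat\pi$: the projections of $W_{a,b}$ to $\tD_a(\sE)$ and $\tD_b(\hE)$.
\item $z_i,w_j$: the Chern roots of $Q$ and of $\hQ^*$. On $W$ we have $\xi=z-w$.
\item $\mathfrak d(y):=\prod_{i\ne j}(y_i-y_j)$.
\end{itemize}
We omit pullback symbols, and base changes of a map keep its name. We set $\tD_0(\sE)=X$ and $\dim\emptyset=-\infty$.

\section{Residues and 2-term complexes}\label{sec:two}

The material of this section is standard; see \cite[Chapter 14]{Fu}, \cite[Section 2]{Pr} and \cite[Section 2]{GT2}. The residue form of the Gysin formula is an instance of abelianization \cite{Ma}.

\subsection{Residues}
For a virtual bundle $F$ of rank $n$ put $\eu_y(F):=\sum_{i\ge0}c_i(F)y^{n-i}$. This Laurent series in $y^{-1}$ is multiplicative in $F$. For $g$ a symmetric polynomial in $y_1,\dots,y_r$ define
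$$\Phi^r_F(g):=\frac1{r!}\Res_y\frac{\mathfrak d(y)\,g(y)}{\prod_i\eu_{y_i}(F)},$$
where $\Res_y$ is the coefficient of $(y_1\cdots y_r)^{-1}$. The operator $\Phi^0_F$ is the identity. We have $\mathfrak d(y)\mathfrak s_\lambda(y)=\det(y_k^{\lambda_i+r-i})\det(y_k^{j-1})$ and $\Res_y y^k/\eu_y(F)=c_{k+1-n}(-F)$. Expanding the two determinants gives
$$\Phi^r_F(\mathfrak s_\lambda)=\det\big(c_{\lambda_i+r-n+j-i}(-F)\big)_{1\le i,j\le r}.$$
So $\Phi^r_F$ agrees with the operator of the introduction and is defined over $\Z$. Identities between such operators can be checked with indeterminate Chern classes over $\Q$, and they then hold integrally. The determinant also shows that
\begin{equation}\label{eq:sign}
\Phi^r_{F^\vee}\big(g(y)\big)=(-1)^{r(r-n)}\,\Phi^r_F\big(g(-y)\big).
\end{equation}

\subsection{Pushforward}
Let $\sF=\{F_0\to F_1\}$ be a complex of vector bundles on a scheme $Z$, and let $q\colon\Gr(r,F_0)\to Z$ be the projection. Then $\tD_r(\sF)$ is the zero scheme of a section of $F_1\otimes Q$. Its localized top Chern class defines
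$$p^!_{\sF,r}:=0^!_{F_1\otimes Q}\circ q^*\colon A_*(Z)\to A_*(\tD_r(\sF)).$$
These operations are defined after any base change. They commute with proper pushforward, with Gysin maps and with one another \cite[Theorems 6.2 and 6.4]{Fu}.

\begin{lemma}\label{lem:push}
For $\alpha\in A_*(Z)$ and $g$ symmetric with coefficients in $A^*(Z)$, we have $p_*\big(g(Q)\cap p^!_{\sF,r}\alpha\big)=\Phi^r_\sF(g)\cap\alpha$.
\end{lemma}
\begin{proof}
Pushing into $\Gr(r,F_0)$ multiplies $g$ by $\prod_i\eu_{y_i}(F_1)$, so we may assume $F_1=0$. Let $x_j$ be the Chern roots of $F_0^*$. Then both sides are given by
$$\sum_{|I|=r}\frac{g(x_I)}{\prod_{i\in I,\,j\notin I}(x_i-x_j)},$$
the left side by the Gysin formula for Grassmann bundles and the right side by the residue theorem.
\end{proof}

\section{Virtual cycles of 3-term complexes}

\subsection{Setup}
Choose a projective birational morphism of varieties $\nu\colon Y\to X$ such that $K:=\ker(\nu^*\sigma_1)$ and the saturation $I$ of the image of $\nu^*\sigma_0$ are subbundles of $E_1$. For example, the generic kernel and image define a rational section of a product of two Grassmann bundles, and we can take its closure. Such a $\nu$ is $(\sE,\sE^\vee)$-suitable in the language of \cite{DG}. On $Y$ put
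$$\sA:=\{E_0\to I\},\qquad T:=K/I,\qquad \hA:=\{E_2^*\to(E_1/K)^*\}.$$
Their ranks are $\sh^0,\sh^1,\sh^2$. The dual $\sB:=\hA^\vee$ is a resolution of $\mathfrak h^2(\nu^*\sE)$, and in $K$-theory
\begin{equation}\label{eq:K}
\nu^*\sE=\sA-T+\sB.
\end{equation}
Replacing $\sE$ by $\hE$ exchanges $\sA$ with $\hA$ and replaces $T$ by $T^*$.

Since $I$ and $K$ are subbundles, $\tD_a(\sA)$ and $\tD_b(\hA)$ are the base changes of $\tD_a(\sE)$ and $\tD_b(\hE)$. Define
$$\omega_{a,b}:=(-1)^{b(b-\sh^2)}\,p^!_{\sA,a}\,p^!_{\hA,b}[Y]\in A_*(W_{a,b}\times_XY).$$
By Lemma \ref{lem:push} and \eqref{eq:sign},
\begin{equation}\label{eq:pushomega}
\pi_*\big(g(\hQ^*)\cap\omega_{a,b}\big)=\Phi^b_\sB(g)\cap\omega_{a,0},\qquad
p_*\big(g(Q)\cap\omega_{a,0}\big)=\Phi^a_\sA(g)\cap[Y].
\end{equation}

The definition in \cite[Section 3.1]{DG} reads
$$\vc{\sE,r}^{\mathrm{1st}}_k=\nu_*\big(s_k(\sB\otimes Q)\cap p^!_{\{E_0\to K\},r}[Y]\big).$$
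The section of $K\otimes Q$ used here lies in the subbundle $I\otimes Q$. The excess intersection formula \cite[Theorem 6.3]{Fu} therefore gives
\begin{equation}\label{eq:series}
\sum_{m\ge0}t^{-m}\vc{\sE,r}^{(m)}=\nu_*\left(\frac{\ctop(T\otimes Q)}{\eu_t(\sB\otimes Q)}\cap\omega_{r,0}\right).
\end{equation}

\subsection{Mixed cycles and wall-crossing}\label{sec:wall}

\begin{definition}\label{def:mixed}
Let $0\le a,b\le r\le a+b$, and let $q\colon\Gr(r,Q^*\oplus\hQ)\to W_{a,b}$ be the projection. The \emph{mixed cycle} $\vc{\sE,r}^{a,b}$ is
$$\nu_*\Big(\ctop(T\otimes V^*)\,\Delta^{r-a}(\sA+V-2Q^*)\,\Delta^{r-b}(\sB+V-2\hQ)\cap q^*\omega_{a,b}\Big).$$
\end{definition}

The two determinants have degrees $(r-a)(a-\sh^0)$ and $(r-b)(b-\sh^2)$, so this cycle has dimension $\dim X-r(r-\se)$. It is independent of $\nu$ by the projection formula, since any two choices are dominated by a third and $I,K$ pull back. It depends only on the quasi-isomorphism class of $\sE$. Indeed, $\sA$ and $\hA$ are the derived duals of $\mathfrak h^2(\nu^*\hE)$ and $\mathfrak h^2(\nu^*\sE)$, the class of $T$ is determined by \eqref{eq:K}, and $p^!$ is a quasi-isomorphism invariant by \cite[Lemma 3.8]{DG} applied to subvarieties.

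\begin{proof}[Proof of Theorem \ref{thm:wall}]
Put $g(y):=f(y)\prod_i\eu_{y_i}(T)$. By \eqref{eq:K},
$$\Phi^r_{\nu^*\sE}(f)=\frac1{r!}\Res_y\ \mathfrak d(y)\,g(y)\prod_i\frac1{\eu_{y_i}(\sA)}\prod_i\frac1{\eu_{y_i}(\sB)}.$$
Expand the first product by Lemma \ref{lem:pf} in variables $z_1,\dots,z_a$, and the second in variables $w_1,\dots,w_b$. The denominator of the $(a,b)$ term is
$$\prod_{i,k}(y_i-z_k)\prod_{i,j}(y_i-w_j)=\prod_i\eu_{y_i}(Q^*\oplus\hQ).$$
Hence $\Phi^r_{\nu^*\sE}(f)$ equals
$$\sum_{0\le a,b\le r}\Phi^a_\sA\,\Phi^b_\sB\,\Phi^r_{Q^*\oplus\hQ}\Big(g\cdot\Delta^{r-a}(\sA+V-2Q^*)\,\Delta^{r-b}(\sB+V-2\hQ)\Big),$$
where the three operators act on $z$, $w$ and $y$, respectively. By Lemma \ref{lem:push} the innermost one is pushforward from $\Gr(r,Q^*\oplus\hQ)$, and it is zero if $a+b<r$. The other two are the pushforwards \eqref{eq:pushomega}. Capping with $[Y]$ and applying $\nu_*$, we get
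$$\Phi^r_\sE(f)\cap[X]=\sum_{0\le a,b\le r\le a+b}\rho_*\big(f(V^*)\cap\vc{\sE,r}^{a,b}\big).$$

It remains to identify the two terms with $ab=0$. For $(a,b)=(r,0)$ we have $V=Q^*$, and the determinants are $1$ and $\delta_{\sh^2,0}$ by \eqref{eq:kernel}. So $\vc{\sE,r}^{r,0}=\vc{\sE,r}^{(0)}$ by \eqref{eq:series}. For $(a,b)=(0,r)$ we have $V=\hQ$, and the determinants are $\delta_{\sh^0,0}$ and $1$. Since $\ctop(T\otimes\hQ^*)=(-1)^{r\sh^1}\ctop(T^*\otimes\hQ)$, we get
$$\vc{\sE,r}^{0,r}=(-1)^{r(r-\sh^2+\sh^1)}\vc{\hE,r}^{(0)}.$$
Both sides vanish unless $\sh^0=0$, and in that case the sign is $(-1)^{r(r-\se)}$.
\end{proof}

\subsection{Lifting the refined cycles}\label{sec:lift}
Apply Lemma \ref{lem:pf} to $\sB$ and substitute $y_i=t+z_i$, expanding in $t^{-1}$. Then $\Delta^{r-b}(\sB+V-2\hQ)$ becomes a \emph{polynomial} $P_b(t)$, with $P_r=1$ and $P_0=\delta_{\sh^2,0}$. The left side of the lemma becomes $1/\eu_t(\sB\otimes Q)$, and the denominators on the right become $\eu_t(Q\otimes\hQ)$. Together with \eqref{eq:pushomega} and \eqref{eq:series}, this proves the following.

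\begin{prop}\label{prop:lift}
For every $\sE$ and $r\ge1$,
$$\sum_{m\ge0}t^{-m}\vc{\sE,r}^{(m)}=\sum_{b=0}^r\pi_*\nu_*\left(\frac{\ctop(T\otimes Q)\,P_b(t)}{\eu_t(Q\otimes\hQ)}\cap\omega_{r,b}\right).$$
The term $b=0$ does not depend on $t$.\qed
\end{prop}

The term $b=r$ is built from the class
$$\Omega_r(\sE):=\nu_*\big(\ctop(T\otimes Q)\cap\omega_{r,r}\big)\in A_{\dim X+r(\se-2r)}(W_{r,r}).$$
Passing to $\hE$ multiplies $\omega_{r,r}$ by $(-1)^{r(\sh^0+\sh^2)}$, so
\begin{equation}\label{eq:Omegahat}
(-1)^{r\se}\,\Omega_r(\hE)=\nu_*\big(\ctop(T\otimes\hQ^*)\cap\omega_{r,r}\big).
\end{equation}
Let $\cJ_r\subset A_*(W_{r,r})$ be the subgroup generated by the classes $(f(Q)-f(\hQ^*))\cap\alpha$, for all symmetric $f$ and all $\alpha$. Note that $\cJ_1=\xi\cap A_*(W)$. We can write $\ctop(T\otimes Q)=\sum_if_i(Q)\tau_i$ with $\tau_i$ polynomials in the Chern classes of $T$, and then $\ctop(T\otimes\hQ^*)=\sum_if_i(\hQ^*)\tau_i$. The projection formula gives
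\begin{equation}\label{eq:congr}
\Omega_r(\sE)\equiv(-1)^{r\se}\,\Omega_r(\hE)\pmod{\cJ_r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\Gamma$ be the pushforward of $\vc{\sE,1}^{1,1}$ to $W$. By Lemma \ref{lem:push},
\begin{equation}\label{eq:Gamma}
\Gamma=\nu_*\left(\frac{\eu_z(T)-\eu_w(T)}{z-w}\cap\omega_{1,1}\right),
\end{equation}
where the quotient is read as a polynomial in $z$ and $w$. It vanishes if $T=0$, and of course if $A_{\dim X+\se-1}(W)=0$. The case $m=0$ of the formula is Theorem \ref{thm:wall} with $r=1$ and $f=1$. For $m\ge1$, Proposition \ref{prop:lift} says that
\begin{equation}\label{eq:rankone}
\vc{\sE,1}^{(m)}=\pi_*\big((-\xi)^{m-1}\cap\Omega_1(\sE)\big),
\end{equation}
and likewise for $\hE$. By \eqref{eq:Omegahat} and \eqref{eq:Gamma} we have $\Omega_1(\sE)-(-1)^\se\Omega_1(\hE)=\xi\cap\Gamma$. Capping with $(-\xi)^{m-1}$ and pushing down to $X$ finishes the proof.
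\end{proof}

\subsection{Duality}\label{sec:dual}
In this subsection $\sE$ has level at most $\ell$. Let
$$J\subset\Q[z_1,\dots,z_r,w_1,\dots,w_r]$$
be the ideal generated by all the differences $z_i-w_j$.

\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item If $a,b\ge1$ and $W_{a,b}\ne\emptyset$, then $a+b\le\ell+1$.
\item Suppose $2r-1\le\ell$. Let $P\in J^k$ be symmetric in $z$ and in $w$, where $k>r(\ell+1-2r)$. Then $P(Q;\hQ^*)$ acts as zero on $A_*(Z)_\Q$ for every $Z\to W_{r,r}$.
\item Let $1\le b\le r$ and $j>b(\ell+1-b)$. Then the coefficient of $t^{-j}$ in $1/\eu_t(Q\otimes\hQ)$ acts as zero on $A_*(Z)_\Q$ for every $Z\to W_{r,b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A point of $W_{a,b}$ gives a map $\PP^{a-1}\times\PP^{b-1}\to W$ under which $\xi$ pulls back to an ample class. Hence $a+b-2<\ell$.

(2) Let $q\colon Z'\to Z$ be the fibre product of $r$ copies of $\Gr(1,Q^*)$ and $r$ copies of $\Gr(1,\hQ^*)$. Denote their hyperplane classes by $z'_i$ and $-w'_j$. Each pair $(i,j)$ gives a map $Z'\to W$ under which $\xi$ pulls back to $z'_i-w'_j$. So $(z'_i-w'_j)^\ell$ acts as zero on $A_*(Z')_\Q$.

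The polynomial $\mathfrak d(z)\mathfrak d(w)P$ lies in $J^{k+2r(r-1)}$, and $k+2r(r-1)>r(\ell-1)$. By Lemma \ref{lem:HL}, its value at $(z',w')$ acts as zero. On the other hand, Lemma \ref{lem:push} gives $\Phi^r_{Q^*}(g)=g(Q)$, and similarly for $\hQ$. Applying the same lemma to each of the $2r$ projective bundles, we find
$$q_*\big(\mathfrak d(z')\mathfrak d(w')P(z';w')\cap q^*\alpha\big)=(r!)^2\,P(Q;\hQ^*)\cap\alpha.$$

(3) By (1) we may assume $r+b\le\ell+1$. Suppose first that $b=r$. The coefficient in question is $s_{j-r^2}(Q\otimes\hQ)$. It is homogeneous of degree $j-r^2>r(\ell+1-2r)$ in the differences of the $z$'s and $w$'s, so (2) applies.

In general, let $q\colon\Gr(b,Q^*)\to Z$ be the projection and let $Q'$ be the dual of the universal subbundle. Apply Lemma \ref{lem:pf} to $F=Q^*$ with the $b$ variables $y_i=w_i-t$. Since $\rk F\ge b$, only the last term is nonzero by \eqref{eq:kernel}. With Lemma \ref{lem:push} this gives
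$$\frac1{\eu_t(Q\otimes\hQ)}\cap\alpha=(-1)^{b(r-b)}\,q_*\left(\frac1{\eu_t(Q'\otimes\hQ)}\cap q^*\alpha\right).$$
The scheme $\Gr(b,Q^*)$ maps to $W_{b,b}$, so the first case applies to the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $1\le b\le r$. By Lemma \ref{lem:vanish}(1), the $b$-th term of Proposition \ref{prop:lift} is zero unless $r+b\le\ell+1$. By Lemma \ref{lem:vanish}(3), and because $P_b(t)$ is a polynomial, this term involves $t^{-m}$ only for $m\le b(\ell+1-b)$. Now
\begin{equation}\label{eq:gap}
m_r-b(\ell+1-b)=(r-b)(\ell+1-r-b)\ge0,
\end{equation}
which proves (1).

Suppose $2r-1\le\ell$. Then \eqref{eq:gap} is strict for $b<r$, so only $b=r$ contributes to $t^{-m_r}$. Writing $\varsigma:=s_{r(\ell+1-2r)}(Q\otimes\hQ)$, we obtain
\begin{equation}\label{eq:top}
\vc{\sE,r}^{(m_r)}=\pi_*\big(\varsigma\cap\Omega_r(\sE)\big),\qquad
\vc{\hE,r}^{(m_r)}=\hat\pi_*\big(\varsigma\cap\Omega_r(\hE)\big).
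\end{equation}
Since $f(z)-f(w)\in J$, Lemma \ref{lem:vanish}(2) shows that $\varsigma$ annihilates $\cJ_r$ rationally. By \eqref{eq:congr},
$$f(Q)\,\varsigma\cap\Omega_r(\sE)=(-1)^{r\se}f(\hQ^*)\,\varsigma\cap\Omega_r(\hE)\qquad\text{in }A_*(W_{r,r})_\Q.$$
Pushing down to $X$ proves (2).

For $r=1$ no denominators occur. We use \eqref{eq:rankone} in place of Lemma \ref{lem:vanish}, together with the fact that $\varsigma=(-\xi)^{\ell-1}$ annihilates $\cJ_1=\xi\cap A_*(W)$.
\end{proof}

\subsection{Deformation invariance}
We first show that, modulo $\cJ_r$, the class $\Omega_r(\sE)$ can be computed from any subbundle lying between the image of $\sigma_0$ and the kernel of $\sigma_1$.

Let $\mu\colon Z\to X$ be a projective morphism from a variety with $\dim Z=\dim X$. We set $\deg\mu=0$ if $\mu$ is not surjective. Call a subbundle $L\subset\mu^*E_1$ \emph{separating} if it contains the image of $\mu^*\sigma_0$ and is killed by $\mu^*\sigma_1$. For such an $L$ put $n:=\rk E_2-\rk(E_1/L)$ and
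$$\Omega_r(Z,L):=(-1)^{r(r-n)}\,\mu_*\,p^!_{\{E_0\to L\},r}\;p^!_{\{E_2^*\to(E_1/L)^*\},r}[Z]\in A_*(W_{r,r}).$$
By the excess intersection formula, $\Omega_r(Y,K)=\Omega_r(\sE)$.

\begin{lemma}\label{lem:sep}
$\Omega_r(Z,L)\equiv\deg(\mu)\,\Omega_r(\sE)\pmod{\cJ_r}$.
\end{lemma}
\begin{proof}
Suppose $L\subset L'$ are both separating, with corresponding integers $n,n'$. Put
$$\omega:=(-1)^{r(r-n')}\,p^!_{\{E_0\to L\},r}\;p^!_{\{E_2^*\to(E_1/L')^*\},r}[Z].$$
Since $n'-n=\rk(L'/L)$, the excess intersection formula gives
\begin{align*}
\Omega_r(Z,L')&=\mu_*\big(\ctop((L'/L)\otimes Q)\cap\omega\big),\\
\Omega_r(Z,L)&=\mu_*\big(\ctop((L'/L)\otimes\hQ^*)\cap\omega\big).
\end{align*}
As in \eqref{eq:congr}, these are congruent modulo $\cJ_r$.

Now let $X':=\mu(Z)$, and choose a blow up $Y'\to X'$ and a subbundle $K'$ as in the setup, for the complex $\sE|_{X'}$. Replacing $Z$ by a blow up does not change $\Omega_r(Z,L)$, so we may assume that $\mu$ factors through a surjection $\mu'\colon Z\to Y'$. The subbundle $\mu'^*K'$ equals $\ker(\mu^*\sigma_1)$ at the generic point of $Z$, so it contains $L$. By the first paragraph we may assume $L=\mu'^*K'$. The operations $p^!$ commute with $\mu'_*$. Finally, $\mu'_*[Z]=\deg(\mu)[Y']$ if $X'=X$, and $\mu'_*[Z]=0$ otherwise.
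\end{proof}

The condition
\begin{equation}\label{eq:small}
\dim W<\dim X+\se-1
\end{equation}
has two consequences that we will use.
\begin{enumerate}
\item[(a)] $\cJ_1$ is zero in the dimension of $\Omega_1(\sE)$. So Lemma \ref{lem:sep} is an equality for $r=1$.
\item[(b)] A class in $A_{\dim X+\se-1}(\tD_1(\sE))$ is determined by its restriction over the open set $X^\circ:=X\setminus\operatorname{Supp}\mathfrak h^2(\sE)$. This follows by excision, since the complement of $p^{-1}(X^\circ)$ is $\pi(W)$.
\end{enumerate}

Let $\mathcal X\to C$ be a flat morphism from a quasi-projective variety to a nonsingular curve, with fibre $X$ over $0\in C$. Let $\mathscr E$ be a 3-term complex on $\mathcal X$ restricting to $\sE$. We allow the generic ranks of the cohomology of $\mathscr E$ and of $\sE$ to differ.

\begin{theorem}\label{thm:def}
\begin{enumerate}
\item If $\mathscr E$ has level at most $\ell$ and $2r-1\le\ell$, then $0^!\vc{\mathscr E,r}^{(m_r)}=\vc{\sE,r}^{(m_r)}$ with rational coefficients.
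\item If $\sE$ satisfies \eqref{eq:small}, then $0^!\vc{\mathscr E,1}^{(m)}=\vc{\sE,1}^{(m)}$ for all $m\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a blow up $\mathcal Y\to\mathcal X$ for $\mathscr E$, with kernel subbundle $\mathcal K$. Write $[\mathcal Y_0]=\sum k_j[Z_j]$. This cycle pushes forward to $[X]$, so $\sum k_j\deg(Z_j\to X)=1$. Each $\mathcal K|_{Z_j}$ is separating. Since $0^!$ commutes with $p^!$ and with proper pushforward, Lemma \ref{lem:sep} gives
$$0^!\,\Omega_r(\mathscr E)=\sum_jk_j\,\Omega_r(Z_j,\mathcal K|_{Z_j})\equiv\Omega_r(\sE)\pmod{\cJ_r}.$$
Part (1) follows from \eqref{eq:top}, because $\varsigma$ annihilates $\cJ_r$. For $m\ge1$, part (2) follows from \eqref{eq:rankone} and (a).

For $m=0$, by (b) we may remove $\operatorname{Supp}\mathfrak h^2(\mathscr E)$ from $\mathcal X$. If this removes all of $X$, there is nothing to prove. Otherwise $\mathscr E$ becomes quasi-isomorphic to a 2-term complex, and the claim is the identity $0^!p^!_{\mathscr E,1}[\mathcal X]=p^!_{\sE,1}[X]$.
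\end{proof}

\subsection{Split complexes}
Split complexes are studied in \cite[Section 3.7]{DG} under an irreducibility assumption on a Grassmannian. Under \eqref{eq:small}, no such assumption is needed.

\begin{prop}\label{prop:split}
Suppose $\sE=\sF\oplus\sG[-1]$, where $\sF=\{F_0\to F_1\}$ and $\sG=\{G_0\to G_1\}$, and suppose \eqref{eq:small} holds. Then for all $m\ge0$,
$$\vc{\sE,1}^{(m)}=c_{m+\rk\sG}(\sG\otimes Q)\cap p^!_{\sF,1}[X].$$
\end{prop}
\begin{proof}
The subbundle $F_1\subset F_1\oplus G_0$ is separating on $X$ itself, so $\Omega_1(\sE)=\Omega_1(X,F_1)$ by (a). Let $m\ge1$. By \eqref{eq:rankone}, Lemma \ref{lem:push} and \eqref{eq:sign}, the class $\vc{\sE,1}^{(m)}$ is the cap product of $p^!_{\sF,1}[X]$ with
$$\Phi^1_{-\sG}\big((w-z)^{m-1}\big)=\Res_w\,(w-z)^{m-1}\eu_w(\sG)=\Res_u\,u^{m-1}\eu_u(\sG\otimes Q).$$
This residue is $c_{m+\rk\sG}(\sG\otimes Q)$. For $m=0$, by (b) we may restrict to $X^\circ$. There $\sG$ is quasi-isomorphic to a vector bundle, and the claim is the excess intersection formula.
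\end{proof}

\subsection{Examples}\label{sec:examples}
In the first two examples $X$ is a point and $\sE=\C^a\oplus\C^b[-2]$ with $a,b\ge1$. Then $W=\PP^{a-1}\times\PP^{b-1}$, and the level is $\ell=a+b-1$.

\begin{example}[The range of $r$]
Let $r\ge2$ and $(a,b)=(r-1,1)$, so that $r=\ell+1$. Both $\tD_r(\sE)$ and $\tD_r(\hE)$ are empty, while $\Delta^r(\sE)=1$. So the mixed terms of Theorem \ref{thm:wall} can be nonzero for $r=\ell+1$.

Next let $r\le\ell\le2r-2$ and $(a,b)=(r,\ell+1-r)$. Then $\vc{\sE,r}^{(m_r)}$ is the class of a point, while $\tD_r(\hE)$ is empty. So duality fails.
\end{example}

\begin{example}[The index $m_r$]
Let $2r-1\le\ell$ and $r\le m<m_r$. Take $b=\min(r,\lfloor m/r\rfloor)$ and $a=\ell+1-b$. Then $m<ra$, so $\vc{\hE,r}^{(m)}=0$. On $\Gr(r,\C^a)$ we have
$$\vc{\sE,r}^{(m)}=s_{m-rb}(Q^{\oplus b})=\pm c_{m-rb}\big((\C^a/Q^*)^{\oplus b}\big).$$
Here $m-rb\le b(a-r)$. This is clear if $b=r$, and for $b<r$ it follows from $m-rb\le r-1\le b(r-b)\le b(a-r)$. As $b\le r$, Pieri's rule shows that the class is nonzero. By Poincar\'e duality, some $f(Q)$ has a nonzero integral against it.
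\end{example}

\begin{example}[Coefficients]
Let $R,\hat R$ be the two rank $2$ universal quotient bundles on $\PP^2\times\PP^2$. In the total space of $(R\otimes\hat R)^{\oplus3}$, let $X$ be the open set of triples of bilinear forms with no common zero on $\PP^1\times\PP^1$. Its complement is the zero divisor of the resultant. The resultant is irreducible of degree $6$, and it is a section of $(\det R\otimes\det\hat R)^3$. So $\Pic X=\Z^2/\Z(3,3)$, and $c_1(R)+c_1(\hat R)$ has order $3$.

For $\sE=R^*\oplus\hat R[-2]$, the line bundle $Q\otimes\hQ$ on $W$ is generated by $\ell=3$ sections. We have $\vc{\sE,2}^{(4)}=\vc{\hE,2}^{(4)}=[X]$. For $f=y_1+y_2$, Theorem \ref{thm:dual}(2) reads $c_1(R)=-c_1(\hat R)$, which is true rationally and false integrally.
\end{example}

\section{Nested Hilbert schemes of surfaces}\label{sec:hilb}

\subsection{Decompositions of canonical divisors}
Let $X$ and $\sE$ be as in \eqref{eq:Ehilb}. A closed point of $W$ is a tuple $(I_1,I_2,D,\hat D)$ with $D,\hat D$ effective, $[D]=\beta$ and
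$$I_1(-D)\subset I_2,\qquad I_2(-\hat D)\subset I_1,\qquad D+\hat D\in|K_S|.$$

\begin{lemma}\label{lem:dim}
The line bundle $Q\otimes\hQ$ on $W$ is generated by $p_g$ sections, and $\dim W\le n_1+n_2+p_g-1$.
\end{lemma}
\begin{proof}
On $S\times W$ there are universal maps
$$\cI_1\to\cI_2\otimes\cP_\beta\otimes Q,\qquad \cI_2\otimes\cP_\beta\to\cI_1\otimes K_S\otimes\hQ.$$
The trace of their composition gives a section of $H^0(K_S)\otimes Q\otimes\hQ$ on $W$. At a closed point it is an equation of $D+\hat D$, so it vanishes nowhere. This proves the first claim and defines a morphism $W\to|K_S|$. It remains to show that the fibres have dimension at most $n_1+n_2$.

Fix $H\in|K_S|$. It has finitely many decompositions $D+\hat D$. Outside $H$ the two inclusions force $I_1=I_2$. If the common colength there is $k$, this part of the data varies in dimension $2k$. What is left is a pair of subschemes of lengths $n_1-k$ and $n_2-k$, set-theoretically supported on $H$.

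The subschemes of length $j\ge1$ supported at a given point form a variety of dimension $j-1$ \cite{Br}, and each point of the support moves in one dimension along $H$. So the subschemes of length $n_i-k$ supported on $H$ form a family of dimension at most $n_i-k$. The total is at most $2k+(n_1-k)+(n_2-k)=n_1+n_2$.
\end{proof}

\subsection{Wall-crossing, duality and deformations}
By a deformation of $(S,\beta)$ we mean a smooth projective family $\mathcal S\to C$ over a nonsingular curve, with $\mathcal S_0=S$, that has a section and a line bundle of class $\beta$ on $S$. The relative version of \eqref{eq:Ehilb} is then a 3-term complex $\mathscr E$ on a variety $\mathcal X$, which is smooth over $C$ with connected fibres. Deformation invariance means that the class $\vc{\mathscr E,1}^{(m)}$ specializes to the $m$-th refined cycle of every fibre.

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
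The statement on the level follows from Lemma \ref{lem:dim}. We have
$$\dim X+\se-1=n_1+n_2+p_g+\vd_\beta.$$
So if $\vd_\beta\ge0$, the same lemma gives \eqref{eq:small}. Then Theorem \ref{thm:one} gives \eqref{eq:hilb}, and Theorem \ref{thm:def}(2) gives deformation invariance.

For the counterexamples take $n_1=n_2=0$. Let $\sigma\colon S\to S'$ be the blow up of a point $o$, followed by the blow up of a point on the exceptional curve. Let $\varepsilon_1,\varepsilon_2$ be the total transforms of the two exceptional curves. Take $\beta=\sigma^*\beta'+2\varepsilon_2$ with $\vd_{\beta'}=0$, so that $\vd_\beta=-1$.

We have $\sigma_*\cO(2\varepsilon_2)=\cO$ and $R^1\sigma_*\cO(2\varepsilon_2)=\cO_o$. Since $K_{S/S'}-2\varepsilon_2=\varepsilon_1-\varepsilon_2$ is effective, there are maps
$$\cO\to R\sigma_*\cO(2\varepsilon_2)\to R\sigma_*\cO(K_{S/S'})\cong\cO$$
whose composition is an isomorphism. Hence $R\sigma_*\cO(2\varepsilon_2)\cong\cO\oplus\cO_o[-1]$. Normalizing the Poincar\'e bundle at $o$, we get $\sE\cong\sE'\oplus\cO_X[-1]$, where $\sE'$ is the complex of $(S',\beta')$. The extra summand multiplies the cycles of $\sE'$ by $c_1(Q)$, and those of its dual by $c_1(\hQ)$.

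First let $S'$ be abelian and $\beta'=0$. Then $\sE'\cong\cO_0[-2]$ on the dual abelian surface \cite{Mu}, and $\se=-1$. Both $\tD_1(\sE)$ and $\tD_1(\hE)$ are points, so $c_1(Q)$ and $c_1(\hQ)$ vanish. For $m=0$ the left side of \eqref{eq:hilb} is therefore zero. The right side $c_2(-\cO_0)$ has degree $1$.

Next let $S'$ be an elliptic surface over $\PP^1$ with a section and with $p_g=4$, and let $\beta'$ be the fibre class. Then $X$ is a point, $\sE=\C^2\oplus\C[-1]\oplus\C^3[-2]$ and $\se=4$. For $m=3$, the two cycles are $c_1(Q)$ on $\PP^1$ and $s_1(\hQ^{\oplus2})c_1(\hQ)$ on $\PP^2$. Their degrees are $1$ and $-2$, so \eqref{eq:hilb} fails.
\end{proof}

\section{Elliptic surfaces}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Let $\psi\colon C\times\Pic_d(C)\to\Pic_d(C)$ be the projection, and let $\cP_d$ be a Poincar\'e bundle normalized at a point of $C$. The line bundle $M:=R^1\varphi_*\cO_S$ has degree $-\chi(\cO_S)$. By \cite[Section 6.1, Lemma 6.3]{DG}, for any curve $C$ we have $X\cong\Pic_d(C)$ and
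$$\sE\cong\sF\oplus\sG[-1],\qquad \sF=R\psi_*\cP_d,\qquad \sG=R\psi_*(\cP_d\otimes M).$$
Here $\rk\sG=d-p_g$. The scheme $\tD_1(\sF)=C_d$ is nonsingular of the expected dimension, so $p^!_{\sF,1}[X]=[C_d]$. Since $\vd_\beta=0$, Lemma \ref{lem:dim} gives \eqref{eq:small}. By Proposition \ref{prop:split},
\begin{equation}\label{eq:ell}
\vc{S_\beta}^{(m)}=c_{m+d-p_g}(\sG\otimes Q)\cap[C_d]\qquad\text{in }A_*(C_d).
\end{equation}
In cohomology $c_1(Q)=x$, and Grothendieck-Riemann-Roch gives
$$c(\sG\otimes Q)=(1+x)^{d-p_g}e^{-\theta/(1+x)}$$
(cf.\ \cite[Lemma B.3]{DG}). As $d-p_g=N-m$, the part of degree $N$ is
$$\sum_{i=0}^N(-1)^i\binom{N-m-i}{N-i}\frac{\theta^ix^{N-i}}{i!}.$$
The theorem follows from $\binom{N-m-i}{N-i}=(-1)^{N-i}\binom{m-1}{N-i}$.
\end{proof}

\appendix
\section{Polynomial identities}

\subsection{Partial fractions}
Let $F$ be a virtual bundle of rank $n\ge0$ with indeterminate Chern classes. Let $V$ and $U$ be formal bundles with Chern roots $-y_1,\dots,-y_r$ and $-x_1,\dots,-x_a$, where $a\le r$. Then
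$$\Delta^{r-a}(F+V-2U)=\det\big(c_{a-n+j-i}(2U-F-V)\big)_{1\le i,j\le r-a}$$
is a polynomial in $x$ and $y$. The matrix is empty if $a=r$ and unitriangular if $a=n$. Its first column is zero if $a<n$. Hence
\begin{equation}\label{eq:kernel}
\Delta^{r-a}(F+V-2U)=\begin{cases}1&\text{if }a=r\text{ or }a=n,\\0&\text{if }a<\min(r,n).\end{cases}
\end{equation}

\begin{lemma}\label{lem:pf}
With $\Phi^a_F$ acting on $x$, and with denominators expanded in powers of $x_k/y_i$,
$$\prod_{i=1}^r\frac1{\eu_{y_i}(F)}=\sum_{a=0}^r\Phi^a_F\left(\frac{\Delta^{r-a}(F+V-2U)}{\prod_{i,k}(y_i-x_k)}\right).$$
\end{lemma}
\begin{proof}
The coefficient of each monomial in $y$ is a polynomial in finitely many $c_i(F)$. So we may assume that the $c_i(F)$ are complex numbers, almost all zero. Then $\phi(u):=1/\eu_u(F)$ is a rational function whose poles lie in some disc $|u|<R$. Take distinct $y_i$ with $R<|y_i|<R'$, and let $\gamma$ be the oriented boundary of this annulus. Consider
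$$\frac1{r!}\int_{\gamma^r}\frac{\mathfrak d(u)\prod_k\phi(u_k)}{\prod_{i,k}(u_k-y_i)}\,\prod_k\frac{du_k}{2\pi\sqrt{-1}}.$$
Because of the factor $\mathfrak d(u)$, the only nonzero residues are at the permutations of $(y_1,\dots,y_r)$. So the integral equals $\prod_i\phi(y_i)$.

Now write $\gamma$ as the outer circle minus the inner circle. By symmetry, the integral is a sum over $a$, with weights $(-1)^a/(a!(r-a)!)$. In the $a$-th term, variables $x_1,\dots,x_a$ run over the inner circle and variables $v_1,\dots,v_{r-a}$ run over the outer circle. The integrand is
$$(-1)^{a(r-a)+ar}\;\frac{\mathfrak d(x)\prod_k\phi(x_k)}{\prod_{i,k}(y_i-x_k)}\cdot\mathfrak d(v)\prod_l\frac{\phi(v_l)\prod_k(v_l-x_k)^2}{\prod_i(v_l-y_i)}.$$
The total sign is $+1$, since $a+a(r-a)+ar$ is even. The last product is $\prod_l1/\eu_{v_l}(F+V-2U)$. So the integral over $v$, divided by $(r-a)!$, is $\Delta^{r-a}(F+V-2U)$. The integral over $x$, divided by $a!$, then applies $\Phi^a_F$.
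\end{proof}

\subsection{Powers of differences}
The next lemma uses the hard Lefschetz theorem for a product of projective spaces, in the manner of Stanley \cite{St}.

\begin{lemma}\label{lem:HL}
Let $\ell\ge1$, and let $J\subset\Q[z_1,\dots,z_r,w_1,\dots,w_r]$ be generated by all $z_i-w_j$. Then $J^{r(\ell-1)+1}$ is contained in the ideal generated by all $(z_i-w_j)^\ell$.
\end{lemma}
\begin{proof}
The $2r$ linear forms
$$z_1-w_1,\quad w_1-z_2,\quad z_2-w_2,\quad\dots,\quad z_r-w_r,\quad w_r-z_1$$
generate $J$ and have sum zero. So it suffices to show that, in the graded ring $R=\Q[u_1,\dots,u_{2r}]/(u_1^\ell,\dots,u_{2r}^\ell)$, every element of degree $k>r(\ell-1)$ is divisible by $h=\sum u_i$. The ring $R$ is the cohomology ring of $(\PP^{\ell-1})^{2r}$, which has dimension $D=2r(\ell-1)$, and $h$ is ample. If $k>D$, then $R_k=0$. Otherwise $h^{2k-D}\colon R_{D-k}\to R_k$ is an isomorphism by hard Lefschetz, and $2k-D\ge1$.
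\end{proof}

\end{document}
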